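\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Perturbations over finite fields]{On perturbations of highly connected matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen, Gerards, and Whittle stated that the members of high vertical connectivity in a proper minor-closed class of $\GF(q)$-represented matroids are bounded-rank perturbations of frame matroids, duals of frame matroids, or matroids over a proper subfield. Grace and Van Zwam disproved this when $q$ is an odd prime.

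We disprove it for every $q\geq3$. For fixed $q$ and fixed vertical connectivity, the distance from our examples to all three classes is linear in their size, even if non-representable lifts and projections are allowed. The examples are $8$-connected when $q$ is odd and $6$-connected when $q$ is even. We also show that, among bounded perturbations of duals of patchworks, these connectivities cannot be raised and there is no binary counterexample.
\end{abstract}

\maketitle

\section{Introduction}

The matroid minors project of Geelen, Gerards, and Whittle seeks to extend the graph minors theory of Robertson and Seymour to matroids represented over a finite field. Its structure theorem is intricate, but it is expected to become simple for highly connected matroids. The following statement to that effect was announced in \cite{ggw15}.

A \emph{frame matrix} is a matrix in which no column has more than two nonzero entries, and a \emph{represented frame matroid} is the represented matroid of such a matrix. A \emph{rank-$(\leq t)$ perturbation} changes a representation by adding a matrix of rank at most $t$. A matroid is \emph{vertically $k$-connected} if every partition $(X,Y)$ of its ground set with $\lambda(X)\leq k-2$ has a spanning side.

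\begin{conjecture}[{\cite[Theorem 3.1]{ggw15}}]\label{con:main}
For every finite field $\F$ and every proper minor-closed class $\cM$ of $\F$-represented matroids, there are integers $k$ and $t$ with the following property. Every vertically $k$-connected member of $\cM$ is a rank-$(\leq t)$ perturbation of
\begin{itemize}
\item[(i)] a represented frame matroid,
\item[(ii)] the dual of a represented frame matroid, or
\item[(iii)] a represented matroid confined to a proper subfield of $\F$.
\end{itemize}
\end{conjecture}

Grace and Van Zwam \cite[Theorem 3.6]{gvz18} constructed, for all $k$ and $t$, a vertically $k$-connected dyadic matroid for which (i) and (ii) fail. This refutes the conjecture over prime fields of odd order, and to our knowledge it is the strongest previous result of its kind. Over the other fields of odd order their matroids satisfy (iii), and their construction needs characteristic other than $2$. Their examples have triangles and have more than $3^{16t}$ elements, and one step of the proof is a computer calculation.

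In this paper we refute Conjecture \ref{con:main} over every finite field except $\GF(2)$. Our main result, Theorem \ref{thm:main}, also strengthens the earlier one in three ways that are new even over $\GF(3)$.
\begin{itemize}
\item For fixed $q$ and $k$, the examples have $O(t)$ elements. This is the least possible order.
\item They remain far from the three classes when the target matroid and the intermediate lifts and projections need not be representable.
\item They are $8$-connected, in the sense of Tutte, for odd $q$, and $6$-connected for even $q$.
\end{itemize}
The first two improvements also hold within the class of dyadic matroids. No computer is used.

The idea of attaching many small gadgets to a graph of large girth comes from \cite{gvz18}. So does our gadget for odd $q$, up to duality and scaling. The new ingredients include a three-element gadget that works in characteristic $2$, and a small dense configuration of gadgets that cannot occur in the dual of a frame matroid. We place many copies of this configuration in a direct sum, and realize the sum as a minor of a highly connected matroid of comparable size.

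Section \ref{sec:prelim} collects the tools, and Section \ref{sec:construction} gives the construction. In Section \ref{sec:discussion} we prove a converse for the patchworks recently studied by Geelen, Gerards, and Whittle \cite{ggw26}. It shows that the conditions on $q$ and on the Tutte connectivity are optimal in that setting. We do not settle Conjecture \ref{con:main} for $\GF(2)$.

\section{Preliminaries}\label{sec:prelim}

We use Oxley \cite{o11} for standard terminology. Throughout, $\F=\GF(q)$ has characteristic $p$. As in \cite{ggw15}, an \emph{$\F$-represented matroid} is a pair $(E,U)$, where the \emph{row space} $U$ is a subspace of $\F^E$. Minors are taken up to scaling of coordinates. We regard $e\in E$ as the linear form $u\mapsto u_e$ on $U$. Deleting $e$ discards this form, and contracting $e$ replaces $U$ by its kernel. The cocircuits and circuits are the minimal nonempty supports of vectors in $U$ and $U^\perp$, respectively.

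A \emph{frame matroid} is a restriction of a matroid having a basis $V$ such that each element is spanned by at most two members of $V$. A \emph{coframe matroid} is the dual of a frame matroid. A \emph{represented coframe matroid} is one whose row space is the null space of a frame matrix. All of these classes are minor-closed.

\begin{definition}
If $e$ is an element of a matroid $Q$, then $Q/e$ is an \emph{elementary projection} of $Q\backslash e$, and $Q\backslash e$ is an \emph{elementary lift} of $Q/e$. For matroids $M$ and $N$ on the same set, $\dist(M,N)$ is the least number of these operations that turns $M$ into $N$. For represented matroids, $\dist_\F(M,N)$ is defined in the same way using only $\F$-represented matroids $Q$. Each step then replaces the row space by a subspace or a superspace, changing its dimension by at most one.
\end{definition}

An elementary operation changes each $r(X)$ and each $\lambda(X)$ by at most one. If $M$ is a rank-$(\leq t)$ perturbation of $N$, then \cite[Lemma 2.1]{ggw15}, whose proof is given in \cite{gvz18}, yields
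\begin{equation}\label{eq:pert}
\dist(M,N)\leq\dist_\F(M,N)\leq 2t.
\end{equation}

Write $nL$ for the direct sum of $n$ copies of $L$. The next lemma is due to Campbell et al.\ \cite[Lemmas 10.4 and 10.5]{cetal}. We include a proof to make clear that representability plays no part.

\begin{lemma}\label{lem:sum}
If $M$ has an $nL$-minor and $\dist(M,N)<n$, then $N$ has an $L$-minor.
\end{lemma}

\begin{proof}
By induction and duality, it is enough to show that if $Q\backslash e$ has an $nL$-minor, then $Q/e$ has an $(n-1)L$-minor. Passing to a minor of $Q$, assume that $Q\backslash e=nL$, where the summands have ground sets $E_1,\dots,E_n$ with union $E$. If $E-E_i$ does not span $e$ for some $i$, then $Q/e\backslash E_i\cong(n-1)L$. So suppose that every $E-E_i$ spans $e$. Any two unions of summands form a modular pair, and by submodularity an element spanned by both members of a modular pair is spanned by their intersection. Hence $e$ is a loop, and $Q/e=nL$.
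\end{proof}

The second assertion below is a bound of Nelson and Walsh \cite[Lemma 6.2]{nw17}.

\begin{lemma}\label{lem:count}
If every cocircuit of a frame matroid $N$ has at least $d$ elements, then $d\,r(N)\leq2|E(N)|$. In particular, a simple coframe matroid $M$ satisfies $|E(M)|\leq3r(M)$.
\end{lemma}

\begin{proof}
Let $V$ be a basis as in the definition. For $v\in V$, let $D_v$ be the set of elements of $N$ not spanned by $V-v$. Each element lies in at most two of these sets, and each nonempty $D_v$ contains a cocircuit of $N$. The elements $v$ with $D_v\neq\emptyset$ span $E(N)$, so there are at least $r(N)$ of them. This proves the first assertion. For the second, take $N=M^*$ and $d=3$.
\end{proof}

We need three classical facts about graphs.
\begin{itemize}
\item For $d,\gamma\geq3$, there is a $d$-regular graph of girth at least $\gamma$ with at most $d^\gamma$ vertices (Erd\H{o}s and Sachs \cite{es63}).
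\item A simple graph of average degree at least $4h$ has an $h$-connected subgraph (Mader \cite{m72}).
\item For $h\geq4$, the cycle matroid of an $h$-connected graph of girth at least $h$ is $h$-connected \cite[Section 8.6]{o11}.
\end{itemize}

A \emph{rooted graph} is a connected loopless graph with at least one edge and a distinguished vertex $\rho$. The edges at $\rho$ are its \emph{root edges}.

\begin{lemma}\label{lem:embed}
Let $h\geq6$, and let $G_0$ be a rooted graph with $m$ edges. There is an $h$-connected rooted graph $G$, of girth at least $h$ and with at most $5m(4h)^{4h+6}$ edges, such that $G_0=G/C\backslash D$, where $C$ contains no root edge and $D$ contains at least one.
\end{lemma}

\begin{proof}
Take a $4h$-regular graph of girth at least $4h+5$ with at most $(4h)^{4h+5}$ vertices, and let $H$ be an $h$-connected subgraph. Then $H$ has at most $(4h)^{4h+6}$ edges. Its girth and minimum degree give
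\[|V(H)|\geq(h-1)^{2h+2}\geq(4h)^{h+1},\]
while a ball of radius $h-1$ has at most $(4h)^h$ vertices. So we can greedily choose $3h$ vertices of $H$ at pairwise distance at least $h$. Call them \emph{terminals}.

Add fewer than $m$ edges to $G_0$ to make $G_0-\rho$ connected. Then replace each non-root vertex of degree $d$ by a path on $d$ vertices, each receiving one of the incident edges. The resulting graph $G_1$ has at most $6m$ edges and at most $4m$ non-root vertices, each of degree at most three.

To form $G$, replace each non-root vertex of $G_1$ by a copy of $H$. Replace each edge of $G_1-\rho$ by a matching of $h$ edges between terminals of the corresponding copies. Replace each root edge by $h$ edges from $\rho$ to terminals of the corresponding copy. Do this so that no terminal is used twice. The bound on $|E(G)|$ follows.

After fewer than $h$ vertices are deleted, each copy of $H$ is still connected and each matching retains an edge. The root, if present, retains a neighbor. Since $G_1-\rho$ is connected, $G$ is $h$-connected. A cycle of $G$ either lies in a copy of $H$ or contains a path in some copy between distinct terminals, so it has length at least $h$.

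Finally, we recover $G_1$ by contracting a spanning tree in each copy, deleting the other edges of the copies, and deleting all but one edge from each bundle of $h$. We recover $G_0$ from $G_1$ by contracting the paths and deleting the added edges.
\end{proof}

\section{The Construction}\label{sec:construction}

In this section $q\geq3$. Put
\[g=\begin{cases}4&\text{if $q$ is odd,}\\3&\text{if $q$ is even.}\end{cases}\]
When $q$ is even, fix distinct nonzero elements $\beta_1=1,\beta_2,\beta_3$ of $\F$.

\begin{definition}
For $\alpha\in\F^\times$, the \emph{$\alpha$-gadget} is the following set of $g$ linear forms on $\F^{g-1}$:
\begin{align*}
&x_1\pm\alpha x_2\pm x_3&&\text{if $q$ is odd,}\\
&x_1+\beta_i\alpha x_2\quad(i=1,2,3)&&\text{if $q$ is even.}
\end{align*}
\end{definition}

Gadgets have two properties.
\begin{itemize}
\item[(G1)] Any $g-1$ of the forms are linearly independent, so the gadget is a circuit.
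\item[(G2)] The common kernel of any $g-2$ of the forms is spanned by a vector with exactly two nonzero entries.
\end{itemize}
For even $q$ both are immediate. For odd $q$, the four forms span the dual of $\F^3$, and they satisfy a relation with all coefficients $\pm1$. This gives (G1). The sum or the difference of any two of them is a nonzero multiple of a single variable, which gives (G2).

We orient every rooted graph $G$, with the root edges directed away from $\rho$. Let $Z(G)\subseteq\F^{E(G)}$ be its space of \emph{flows}, the vectors satisfying the conservation equation at every vertex. The equation at $\rho$ follows from the others. The forms $\varphi\mapsto\varphi(e)$ on $Z(G)$ represent the cographic matroid $M^*(G)$.

\begin{definition}
A \emph{decoration} of $G$ is a collection $\cP$ of disjoint ordered $(g-1)$-tuples of distinct root edges, with a scalar $\alpha_P\in\F^\times$ for each $P\in\cP$. An edge is \emph{covered} if it lies in one of the tuples. The represented matroid $M(G,\cP)$ has as its elements the following linear forms on $Z(G)$:
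\begin{itemize}
\item the form $\varphi(e)$, for each uncovered edge $e$;
\item for each $P=(e_1,\dots,e_{g-1})\in\cP$, the set $B_P$ obtained by substituting $x_i=\varphi(e_i)$ in the $\alpha_P$-gadget.
\end{itemize}
Its row space is the image of $Z(G)$ under these forms. We call the sets $B_P$ its \emph{gadgets}.
\end{definition}

By (G1), the forms in $B_P$ have the same span as the edges of $P$. Thus $r(M(G,\cP))=\dim Z(G)$.

\begin{lemma}\label{lem:tame}
Let $M=M(G,\cP)$.
\begin{itemize}
\item[(i)] Every minor of $M$ with no circuit of size at most $g$ is coframe.
\item[(ii)] If $q=3$, then $M$ is dyadic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be obtained from $E(M)$ by removing one element of each gadget. We first show that $M|X$ is coframe. The forms $f\in B_P\cap X$ are a basis of the dual of $\F^P$. By (G2), each vector $y_f$ of the dual basis has two nonzero entries, and
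\[\varphi|P=\sum_{f\in B_P\cap X}f(\varphi)\,y_f.\]
Substitute these expressions into the conservation equations at the non-root vertices. A root edge occurs in just one of those equations, so each new variable $f(\varphi)$ occurs in at most two. Hence the row space of $M|X$ is the null space of a frame matrix.

Now let $M/C\backslash D$ have no circuit of size at most $g$. Suppose that a gadget $B_P$ avoids $D$. Then $B_P\subseteq C$, since otherwise $B_P-C$ would be dependent in the minor. In that case one element of $B_P$ is spanned by the others, and can be deleted instead of contracted. So $M/C\backslash D$ is a minor of some $M|X$, proving (i).

For (ii), every gadget over $\GF(3)$ is $x_1\pm x_2\pm x_3$. Use these same forms to define $M'$ over $\GF(5)$. Up to scaling, each $y_f$ is an integer vector with two nonzero entries $\pm1$, the same for both fields. So $(M|X)^*$ and $(M'|X)^*$ are represented by the incidence matrix of one signed graph. The matroid of such a matrix is the same over all fields of characteristic other than $2$ \cite{z82}. Every independent set of $M$ or $M'$ lies in some $X$, so $M$ and $M'$ have the same independent sets. A matroid representable over $\GF(3)$ and $\GF(5)$ is dyadic, by a theorem of Whittle \cite{w97}.
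\end{proof}

The next lemma supplies an obstruction for each outcome of Conjecture \ref{con:main}.

\begin{lemma}\label{lem:small}
There are three decorated rooted graphs, with at most $16q$ edges in total, whose matroids have minors $L_1$, $L_2$, and $L_3$, respectively, such that
\begin{itemize}
\item[(i)] $L_1$ is not a frame matroid,
\item[(ii)] $L_2$ is not a coframe matroid, and
\item[(iii)] $L_3$ is not representable over any field with fewer than $q$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $K_7$ with the empty decoration, and let $L_1=M^*(K_7)$. Since $M(K_7)$ is simple and has $21>3\cdot6$ elements, Lemma \ref{lem:count} shows that $L_1$ is not frame.

For (ii), take one triangle for each two-element subset $\{i,j\}$ of $\{1,\dots,g\}$, with the triangles sharing only the root. Name the root edges of this triangle $e_{ij}$ and $e_{ji}$. For each $i$, let $P_i$ consist of the edges $e_{ij}$ with $j\neq i$, in any order, and put $\alpha_{P_i}=1$. Let $L_2$ be the resulting matroid.

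A flow has one free coordinate $z_{\{i,j\}}$ for each triangle, so $r(L_2)=\binom g2$. The uncovered edges give the coordinate forms, up to sign. The gadget $B_{P_i}$ consists of $g$ pairwise non-proportional forms. Each of them involves exactly the $g-1\geq2$ coordinates $z_{\{i,j\}}$ with $j\neq i$. Thus $L_2$ is simple, and
\[|E(L_2)|=\binom g2+g^2>3\binom g2.\]
By Lemma \ref{lem:count}, $L_2$ is not coframe.

For (iii), take vertices $\rho,u,v$ and uncovered edges $a=\rho u$ and $b=\rho v$. For each $\alpha\in\F^\times$, add a tuple with scalar $\alpha$ whose second edge joins $\rho$ to $v$ and whose other edges join $\rho$ to $u$. In its gadget, contract the $g-2$ forms in which $x_2$ has coefficient $\alpha$. This imposes $x_1=-\alpha x_2$, and also $x_3=0$ when $g=4$. By (G1), the two remaining forms are now nonzero multiples of $z_\alpha=x_2$. Delete one of them. Up to scaling, the resulting minor $L_3$ has row space defined by
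\[\varphi(a)-\sum_\alpha\alpha z_\alpha=0,\qquad\varphi(b)+\sum_\alpha z_\alpha=0.\]
Hence $L_3^*\cong U_{2,q+1}$, which is not representable over a smaller field.

The three graphs have at most $21+18+3q\leq16q$ edges.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $h\geq22$, and let $G$ be an $h$-connected rooted graph of girth at least $h$. Let $\cP$ be a decoration leaving some root edge uncovered, and put $M=M(G,\cP)$.
\begin{itemize}
\item[(i)] Every cocircuit of $M$ has at least $h-2$ elements.
\item[(ii)] Every circuit of $M$ with fewer than $2g$ elements is a gadget.
\item[(iii)] If $(X,Y)$ is a partition of $E(M)$ with $\lambda_M(X)=\ell$ and $2\ell\leq h-2$, then $\min\{|X|,|Y|\}\leq5\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The support of a nonzero flow contains a cycle, and at most two edges of that cycle are root edges. This proves (i).

For (ii), let $S\subseteq E(M)$ have at most seven elements. Consider the uncovered edges in $S$, together with the edges of each tuple whose gadget meets $S$. These are at most $21<h$ edges, so they are independent in $M^*(G)$. It follows that any circuit in $S$ lies in a single gadget, and so equals that gadget.

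For (iii), note that deleting the covered edges leaves $G$ connected. They are therefore independent in $M^*(G)$, and the spans of the gadgets form a direct sum. Call a gadget \emph{split} if it meets both $X$ and $Y$. Since it is a circuit, the span of a split gadget contains a nonzero form spanned by both $X$ and $Y$. The spans of $X$ and $Y$ meet in dimension $\ell$, so at most $\ell$ gadgets are split.

Define a partition $(X',Y')$ of $E(G)$ as follows. Uncovered edges stay on their own sides. The edges of $P$ go to $X'$ if $|B_P\cap X|\geq2$, and to $Y'$ otherwise. In the second case $B_P\cap Y$ spans $P$. In the first case $B_P\cap X$ spans a subspace of codimension at most one in the span of $P$, and it spans $P$ unless $B_P$ is split. Consequently
\[\lambda_{M^*(G)}(X')\leq2\ell\leq h-2.\]
As $M^*(G)$ is $h$-connected, one of $X'$ and $Y'$ has at most $2\ell$ edges. The corresponding side of $(X,Y)$ has at most $\frac{g}{g-1}\cdot2\ell\leq3\ell$ elements arising from these edges. Its other elements lie in split gadgets, at most two in each. So it has at most $5\ell$ elements.
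\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\F=\GF(q)$ with $q\geq3$. There is a minor-closed class $\cM$ of $\F$-represented matroids, not containing all projective geometries over $\GF(p)$, with the following property. For all integers $k\geq8$ and $t\geq1$, some $M\in\cM$ satisfies:
\begin{itemize}
\item[(i)] $M$ is vertically $k$-connected;
\item[(ii)] $|E(M)|\leq(20k)^{21k}\,q\,t$;
\item[(iii)] $\dist(M,N)>t$ for every matroid $N$ on $E(M)$ that is frame, coframe, or representable over a field with fewer than $q$ elements;
\item[(iv)] $M$ is $8$-connected if $q$ is odd, and $6$-connected if $q$ is even.
\end{itemize}
When $q=3$, there is also a $4$-connected dyadic matroid satisfying \textup{(i)--(iii)}.
\end{theorem}

\begin{proof}
Let $\cM$ be the smallest minor-closed class containing all the matroids $M(G,\cP)$ and their $\F$-represented elementary lifts.

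\begin{claim}
Some projective geometry over $\GF(p)$ is not in $\cM$.
\end{claim}

\begin{proof}
Every cocircuit of $\PG(3,p)$ has $p^3$ elements, and $4p^3>2(p^3+p^2+p+1)$. By Lemma \ref{lem:count}, $L=\PG(3,p)^*$ is not coframe. Its circuits have $p^3>g$ elements, so Lemma \ref{lem:tame} shows that no $M(G,\cP)$ has an $L$-minor. By Lemma \ref{lem:sum}, no member of $\cM$ has a $2L$-minor. But $2L$ is a restriction of a projective geometry over $\GF(p)$.
\end{proof}

Put $h=5k$ and $n=t+h$. Take $n$ copies of each decorated graph in Lemma \ref{lem:small} and identify their roots, obtaining $(G_0,\cP)$. Then $G_0$ has at most $16qn\leq32hqt$ edges, and $|\cP|\geq n\geq h$. Let $G$, $C$, and $D$ be given by Lemma \ref{lem:embed}. The collection $\cP$ is also a decoration of $G$, and it leaves a root edge uncovered. Let $M_0=M(G,\cP)$, with row space $U$.

Choose a vector $w$ with exactly one nonzero entry in each gadget and no other nonzero entries. Let $M$ be the elementary lift of $M_0$ with row space $U+\langle w\rangle$. Then $M\in\cM$, and
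\[|E(M)|\leq\tfrac32|E(G)|\leq240hqt\,(4h)^{4h+6}\leq(20k)^{21k}qt.\]

\begin{claim}\label{cla:far}
Both $M_0$ and $M$ satisfy \textup{(iii)}.
\end{claim}

\begin{proof}
The flows of $G_0$ are the restrictions of the flows of $G$ that vanish on $D$. Hence $M(G_0,\cP)=M_0\backslash C/D$. The flow space of $G_0$ is the direct sum of the flow spaces of its pieces, so $M_0$ has an $nL_i$-minor for $i=1,2,3$. A matroid $N$ as in (iii) has no $L_i$-minor for some $i$. Lemma \ref{lem:sum} gives $\dist(M_0,N)\geq n$, and therefore $\dist(M,N)\geq n-1>t$.
\end{proof}

\begin{claim}\label{cla:girth}
Every cocircuit of $M$ has at least $h-2$ elements, and every circuit has at least $2g$.
\end{claim}

\begin{proof}
The circuit $B_P$ gives a vector $c_P\in U^\perp$ with support $B_P$, and $c_P\cdot w\neq0$. So a vector of $U+\langle w\rangle$ outside $U$ has a nonzero entry in every gadget, and hence has at least $h$ nonzero entries. With Lemma \ref{lem:conn}(i), this proves the first assertion.

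A set of fewer than $2g$ elements contains at most one gadget. By Lemma \ref{lem:conn}(ii), any nonzero vector of $U^\perp$ supported on such a set is a multiple of some $c_P$. It is then not orthogonal to $w$. So the set is independent in $M$.
\end{proof}

\begin{claim}\label{cla:conn}
Both $M_0$ and $M$ are vertically $k$-connected. Moreover, $M_0$ is $g$-connected and $M$ is $2g$-connected.
\end{claim}

\begin{proof}
Let $M'\in\{M_0,M\}$, and let $(X,Y)$ be a partition with $\lambda_{M'}(X)\leq k-2$. Then $\lambda_{M_0}(X)\leq k-1$. By Lemma \ref{lem:conn}(iii), we may assume that $|X|\leq5k-5<h-2$. Thus $X$ contains no cocircuit of $M'$, and $Y$ is spanning. This proves vertical $k$-connectivity.

Suppose also that $(X,Y)$ is a $j$-separation. Since $Y$ is spanning,
\[r_{M'}(X)=\lambda_{M'}(X)<j\leq|X|,\]
so $X$ contains a circuit with at most $j$ elements. As $k\geq2g$, the remaining assertions follow from Lemma \ref{lem:conn}(ii) and Claim \ref{cla:girth}.
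\end{proof}

Claims \ref{cla:far} and \ref{cla:conn} show that $M$ satisfies (i)--(iv). When $q=3$, the matroid $M_0$ is dyadic by Lemma \ref{lem:tame}, and it proves the last assertion.
\end{proof}

\begin{corollary}
Conjecture \ref{con:main} is false for every finite field other than $\GF(2)$.
\end{corollary}

\begin{proof}
The class $\cM$ is proper. Given $k$ and $t$, apply Theorem \ref{thm:main} with $\max\{k,8\}$ and $2t$, and use \eqref{eq:pert}.
\end{proof}

\begin{remark}
Every matroid $M$ is at distance at most $r(M)\leq|E(M)|$ from the rank-zero matroid, which is frame. So the linear dependence on $t$ in (ii) is optimal. We have not tried to optimize the dependence on $k$.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Patchworks}

Geelen, Gerards, and Whittle \cite{ggw26} call a matroid with a distinguished independent set of vertices a \emph{patchwork} if, roughly, it is built from pieces that attach to at most three vertices and behave there like parts of a frame matroid. The next definition is a coordinate version of the dual notion. We use none of the results of \cite{ggw26}.

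\begin{definition}
Let $V$ be a finite set with $|V|\geq3$. A \emph{patch} consists of a finite set $B$, a subspace $W\subseteq\F^B$, and a linear map $\pi\colon W\to\F^V$ such that
\begin{itemize}
\item[(P1)] the image of $\pi$ is supported on three coordinates, and
\item[(P2)] $\pi(x)$ has at most two nonzero entries whenever $x$ is a nonzero vector of $W$ with minimal support.
\end{itemize}
Given patches $(B_i,W_i,\pi_i)$ whose sets $B_i$ partition $E$, their \emph{copatchwork} is the represented matroid on $E$ with row space
\[\Big\{x\in\F^E: x|B_i\in W_i\text{ for all }i,\text{ and }\sum_i\pi_i(x|B_i)=0\Big\}.\]
\end{definition}

By (G2), $M(G,\cP)$ is a copatchwork whose patches are the gadgets and the individual uncovered edges. Here $V$ is the set of non-root vertices, enlarged if necessary. Thus the examples of Theorem \ref{thm:main} are within distance one of copatchworks with small patches.

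The following theorem shows that no such construction works over $\GF(2)$, and that none improves Theorem \ref{thm:main}(iv). Some restriction on the patches is necessary, since every represented matroid is a copatchwork with a single patch.

\begin{theorem}\label{thm:converse}
Let $s\geq0$, and let $M$ be a vertically $(4s+5)$-connected $\F$-represented matroid. Suppose that $\dist_\F(M,N)\leq s$ for a copatchwork $N$ none of whose patches spans $M$. Suppose also that either $q=2$, or $q\geq3$ and $M$ has no circuit with at most $2g$ elements. Then there is a represented coframe matroid $N'$ with
\[\dist_\F(M,N')\leq s+(s+q^s)(2s+3).\]
\end{theorem}

\begin{proof}
Let $U$ and $U_M$ be the row spaces of $N$ and $M$. Then $U\cap U_M$ has codimension at most $s$ in $U$, and $U^\perp\cap U_M^\perp$ has codimension at most $s$ in $U^\perp$.

Let $X$ be a union of $j$ patches. The sum of their maps $\pi_i$ has rank at most $3j$ on $U|X$. Every vector in its kernel extends by zero to a vector of $U$. Hence $\lambda_N(X)\leq3j$, and $\lambda_M(X)\leq3j+s$. Since $B_i$ does not span $M$, its complement does. Therefore
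\[r_M(B_i)=\lambda_M(B_i)\leq s+3\qquad\text{and}\qquad r_N(B_i)\leq2s+3.\]

Call a patch \emph{exceptional} if $\pi_i$ is not injective, or if $q\geq3$ and $W_i^\perp$ contains a nonzero vector with at most $g$ nonzero entries.

\begin{claim}
We may assume that at most $s+q^s$ patches are exceptional.
\end{claim}

\begin{proof}
Suppose that $X$ is the union of $s+1$ patches with non-injective maps. Then $X$ supports an $(s+1)$-dimensional subspace of $U$, and so supports a nonzero vector of $U_M$. Thus $E-X$ does not span $M$. As $\lambda_M(X)\leq4s+3$, the set $X$ spans $M$. So $r(M)\leq(s+1)(s+3)$, and we can take $N'$ to have rank zero.

Next suppose that more than $q^s$ patches are exceptional for the second reason. They give disjointly supported nonzero vectors of $U^\perp$, each with at most $g$ nonzero entries. Two of these are congruent modulo $U^\perp\cap U_M^\perp$. Their difference shows that $M$ has a circuit with at most $2g$ elements, a contradiction.
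\end{proof}

Replace $W_i$ by $\{0\}$ in every exceptional patch, and call the resulting copatchwork $N'$. Its row space is a subspace of $U$ of codimension at most $(s+q^s)(2s+3)$. It remains to show that $N'$ is a represented coframe matroid.

Every $\pi_i$ is now injective. We identify $W_i$ with a subspace of $\F^3$, and regard the elements of $B_i$ as linear forms on it. Represented coframe matroids are closed under deletion and under adding loops and parallel elements. So we may assume that the forms in each patch are nonzero and pairwise non-proportional, and we are free to add further forms.

Say that a patch is \emph{plain} if there is a frame matrix with column set $B_i$, having the rows $V$ and some private rows, such that $W_i$ is the null space of the private rows and the rows in $V$ give $\pi_i$ on $W_i$. If all patches are plain, these matrices combine into a frame matrix whose null space is the row space of $N'$.

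There are two simple sufficient conditions. First, if the forms are independent, then $W_i=\F^{B_i}$, and the patch is plain by (P2). Second, suppose that the forms make up a circuit. After scaling, $W_i$ is defined by $\sum_bx_b=0$, and $\pi_i(x)=\sum_bx_ba_b$ for some points $a_b\in\F^3$. These points are affinely independent, and by (P2) any two agree in some coordinate. Call $c\in\F^3$ a \emph{center} if it differs from each $a_b$ in at most one coordinate. If a center exists, then the columns $a_b-c$, with a private row of ones, show that the patch is plain.

\begin{claim}
If $q\geq3$, then every patch is plain.
\end{claim}

\begin{proof}
No set of at most $g$ forms in a patch is dependent, and $\dim W_i\leq3$. If $q$ is odd, it follows that the forms are independent. So let $q$ be even and let the forms be dependent. Then $W_i=\F^3$, and the kernels of the forms are at least four lines in the projective plane, no three concurrent. By (P2), each intersection point lies on one of the three coordinate lines.

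Suppose that there are five such lines, and that $j$ of them are coordinate lines. Each of these $j$ lines contains four of the ten intersection points, and any two of them share one. Every other coordinate line contains at most two of the points. This accounts for at most $4j-\binom j2+2(3-j)\leq9$ points, a contradiction.

So the patch is a four-element circuit, with points $a_1,\dots,a_4$. By affine independence, no coordinate is constant on them. Suppose that three of the points agree in some coordinate, say $a_1,a_2,a_3$ in the first. Then $a_4$ agrees with each of them in one of the other coordinates. Up to symmetry, it agrees with $a_1$ and $a_2$ in the second, and hence with $a_3$ in the third. The point with the first coordinate of $a_1$ and the other coordinates of $a_4$ is a center.

Otherwise each coordinate accounts for at most two of the six pairs, and hence for exactly two disjoint pairs. After a translation the points are
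\[(0,0,0),\quad(0,y,z),\quad(x,0,z),\quad(x,y,0).\]
These are affinely dependent in characteristic $2$, a contradiction.
\end{proof}

\begin{claim}
If $q=2$, then every patch is plain, possibly after forms are added.
\end{claim}

\begin{proof}
If $\dim W_i\leq2$, then the forms are independent or make up a three-element circuit. In the latter case, let $c$ be the coordinatewise majority of $a_1,a_2,a_3$. If $a_1$ differed from $c$ in two coordinates, then $a_2$ and $a_3$ would agree with $c$ in both and differ from each other in the third. One of them would then differ from $a_1$ everywhere, which is impossible. By symmetry, $c$ is a center.

Now let $W_i=\F^3$, with coordinates $x,y,z$. Any two of the forms $x+y$, $x+z$, $y+z$ have common kernel spanned by $(1,1,1)$. By (P2), at most one of them is present. After permuting coordinates and adding forms, the patch consists of $x$, $y$, $z$, $u=x+y$, and $v=x+y+z$. The private equations $x+y+u=0$ and $u+z+v=0$, together with the rows $x,y,z$ in $V$, use each variable at most twice. So the patch is plain.
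\end{proof}

The two claims show that $N'$ is a represented coframe matroid.
\end{proof}

\subsection{Updated conjectures}

Grace and Van Zwam proposed several replacements for Conjecture \ref{con:main} in \cite[Section 4]{gvz18}. Theorem \ref{thm:main} does not refute them. In their Hypothesis 4.2, which uses Tutte connectivity, it shows that the required connectivity is at least $9$ for some class over each field of odd order. It is at least $7$ for some class over each non-binary field of even order.

Theorem \ref{thm:converse} suggests that the smallest repair compatible with our examples is enough.

\begin{conjecture}\label{con:new}
Conjecture \ref{con:main} holds for $\GF(2)$. For other fields $\GF(q)$, it holds when restricted to matroids of girth at least $9$ if $q$ is odd, and of girth at least $7$ if $q$ is even.
\end{conjecture}

Theorem \ref{thm:converse} proves this for matroids at bounded distance from a copatchwork with no spanning patch. We have no proof in general. By Theorem \ref{thm:main}, neither girth bound can be lowered.

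\end{document}
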